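\documentclass[prd,aps,floats,letterpaper,floatfix,nofootinbib]{revtex4}
\usepackage{amsmath}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}

\begin{document}
\title{Passive Cancellation of the Photothermal Limit to Low-Frequency Squeezing\\ in a Degenerate Optical Parametric Amplifier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent We show that the photothermal limit to squeezing in a degenerate optical parametric amplifier (OPA) can be removed passively. In the single-temperature model from which the limit was derived, an explicit choice of the two cavity detunings cancels the photothermal noise of a bright phase squeezed beam exactly at zero frequency, with pump depletion included. The same mechanism lowers the phase noise floor that remains for squeezed vacuum. For slow resonance fluctuations of relative size $\sigma$, this floor is of order $\sigma$ in a resonant OPA. Detuning lowers it to order $\sigma^2$, and we prove that this exponent is optimal at bounded pump power. Passing the pump through $n$ auxiliary resonances of the crystal lowers it to $O(\sigma^{n+1})$. We also bound the corrections for time-dependent noise, and find the best broadband cancellation that heat diffusion permits when the two beams have unequal waists.
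\end{abstract}
\maketitle

\section{Introduction}
Squeezed light from optical parametric amplifiers (OPAs) has reached 15~dB below shot noise~\cite{vahlbruch16} and is in routine use in gravitational wave (GW) interferometers~\cite{tse}. These instruments need squeezing at audio frequencies, where the temperature of the nonlinear crystal fluctuates most.

Goda \textit{et al.}~\cite{goda} calculated how fluctuations in the absorbed power act on the squeezing through the nonlinear coupling strength and the cavity detunings. They found an excess variance proportional to the seed power and to $1/(\Omega^2+\Omega_T^2)$, where $\Omega_T$ is the thermal relaxation rate. It destroys phase squeezing at low frequencies. Their remedies were a weak seed, a quiet pump, low absorption, and the use of amplitude squeezing.

Current practice is to omit the seed~\cite{mckenzie}, to control the squeezing angle with an auxiliary field~\cite{vahlbruch06}, and to add a carrier afterwards if a bright beam is wanted~\cite{li}. Fluctuations of the crystal temperature and cavity length still rotate the squeezing ellipse~\cite{khalaidovski,dwyer}. They are reduced by mechanical design and servo control~\cite{oelker}. The remaining angle jitter $\phi_{\rm rms}$ limits the squeezed variance to about $\sin 2\phi_{\rm rms}$ at any gain~\cite{dean}, a floor that is linear in the fluctuations.

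In this article we make the pump respond to the temperature in a way that undoes the response of the fundamental mode. There are three results.
\begin{enumerate}
\item In the linearized model of Ref.~\cite{goda}, the photothermal term in the phase quadrature can be made to vanish at zero frequency for every seed power at which the steady state is stable [Eqs.~\eqref{eq:V0} and~\eqref{eq:Vall}].
\item For a vacuum seed and slow resonance shifts of up to $\sigma$ times the cavity half-linewidth, the floor falls from order $\sigma$ to order $\sigma^2$ by detuning alone, which is optimal at bounded pump power. It falls to $O(\sigma^{n+1})$ with $n$ auxiliary resonances [Eqs.~\eqref{eq:floor}--\eqref{eq:lower2}].
\item With heat diffusion and the usual ratio of beam waists, the photothermal noise power can still be reduced by a factor of 25 at all thermal frequencies at once, and this factor is optimal [Eq.~\eqref{eq:diffusion}].
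\end{enumerate}

The closest earlier cancellation known to us is that of Predojevi\'c \textit{et al.}~\cite{predojevic}, who compensate the detuning-induced rotation to first order by delaying the local oscillator. That method applies to fluctuations of the laser frequency, since a delay line does not sense the crystal. Detuned parametric amplifiers have long been studied~\cite{carmichael,fabre}, more recently for frequency-dependent squeezing~\cite{junker}. It is known that detuning can decouple one quadrature from the other~\cite{szorkovszky}. What we add is a decoupling that persists while the resonances move. Related ideas in other systems are thermal self-locking~\cite{carmon,drake}, thermally insensitive operating points of microcombs~\cite{stone}, and disturbance rejection by all-optical control~\cite{mabuchi}.

Section~\ref{sect:field} gives the equations of motion. Section~\ref{sect:photothermal} describes the photothermal coupling and the two compensation schemes. Section~\ref{sect:amplitudes} solves for the output quadratures. Section~\ref{sect:results} derives the variances and their lower bounds, and treats heat diffusion and the practical costs. Section~\ref{sect:conclusions} concludes.

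\section{Field Evolution Equations in the Detuned Optical Parametric Amplifier}
\label{sect:field}
In their rotating frames, the fundamental mode $a$ and the second-harmonic mode $b$ obey~\cite{collett,goda}
\begin{align}
\label{eq:a}
\dot a&=-(\gamma+i\Delta_a)a+\epsilon^*a^\dagger b+F_a+\sqrt{2\gamma}\,v_a,\\
\label{eq:b}
\dot b&=-(\gamma_b+i\Delta_b)b-\tfrac12\epsilon a^2+F_b+\sqrt{2\gamma_b}\,v_b .
\end{align}
Here $\gamma$ and $\gamma_b$ are the total damping rates, each detuning is a resonance frequency minus a drive frequency, and $F_a,F_b$ are the coherent drives. The fields $v_a,v_b$ are the normalized sums of the fluctuations entering through all ports, including absorption and scattering. We take the inputs to be shot noise limited. With escape efficiency $\eta$, the output field is $A_{out}=\sqrt{2\eta\gamma}\,a-v^{out}$.

A temperature change $\delta T$ shifts the resonances by $-K_a\delta T$ and $-K_b\delta T$, where $K_a,K_b>0$ contain the thermo-optic and expansion coefficients. It also changes $\epsilon$. Using $\theta=-K_a\delta T$ as the temperature variable, we write
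\begin{equation}
\label{eq:theta}
\Delta_a=\bar\Delta+\theta,\qquad
\Delta_b=\gamma_b\Big(y+\frac{\theta}{k}\Big),\qquad
\epsilon^*=\bar\epsilon^*E(\theta),\qquad
k=\gamma_b\frac{K_a}{K_b}.
\end{equation}
Bars denote steady-state values, which include the mean heating. A nonresonant pump corresponds to $k=\infty$. Cavity length noise is also covered by Eq.~\eqref{eq:theta}, with $k=\gamma_b/2$ and $E=1$.

The function $E$ is any smooth function with $E(0)=1$. We set
\begin{equation}
\beta=E'(0),\qquad p=\gamma\,|\im\beta|,
\end{equation}
and assume $p<1$. For a phase-matched crystal of length $z$ with $d\Delta k/dT=\xi$, the coupling used in Ref.~\cite{goda} gives $\beta\simeq i\xi z/2K_a$. The parameters tabulated there, applied to a monolithic standing-wave cavity, give $p\simeq0.05$.

The mechanism is easiest to see for a classical, undepleted pump. Define
\begin{equation}
G=\epsilon^*b=g+im,\qquad \mu=\Delta_a-m,\qquad \nu=\Delta_a+m .
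\end{equation}
The quadratures $X=a+a^\dagger$ and $Y=i(a^\dagger-a)$ then satisfy
\begin{align}
\label{eq:X}
\dot X&=-(\gamma-g)X+\nu Y+2\,\re F_a+\sqrt{2\gamma}\,X_v,\\
\label{eq:Y}
\dot Y&=-(\gamma+g)Y-\mu X+2\,\im F_a+\sqrt{2\gamma}\,Y_v .
\end{align}
For $0<g<\gamma$, the quadrature $X$ carries both the anti-squeezed noise and the mean field of a phase squeezed beam. Both reach the squeezed quadrature $Y$ only through the mixing rate $\mu$. If $\mu=0$, then $Y$ obeys the equation of a resonant OPA of gain $g$, whatever the detuning. The aim is therefore to keep $\mu$ near zero as $\theta$ varies.

\section{Photothermal Noise and Its Compensation}
\label{sect:photothermal}

\subsection{Power Absorption in the Crystal}
Except in Section~\ref{sect:diffusion}, we follow Ref.~\cite{goda} in assigning one temperature to the mode volume, whose heat capacity is $C_T$:
\begin{align}
\label{eq:heat}
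\dot\theta+\Omega_T\theta&=-\frac{K_a}{C_T}\,\delta P_{abs},\\
\delta P_{abs}&=\sum_{j=a,b}\hbar\omega_j\sqrt{2\gamma_j^{abs}}
\left[\bar j^{\,*}\Big(\sqrt{2\gamma_j^{abs}}\,\delta j-v_j^{abs}\Big)+{\rm H.c.}\right].
\end{align}
The absorbed power is written here for mean fields of arbitrary phase.

\subsection{Compensation by the Cavity Detunings}
For constant $\theta$ and an undepleted pump, Eq.~\eqref{eq:b} gives
\begin{equation}
G_*(\theta)=\bar G\,E(\theta)\,\frac{1+iy}{1+iy+i\theta/k},\qquad
\ell\equiv\frac{G_*'(0)}{\bar G}=\beta-\frac{i}{k(1+iy)} .
\end{equation}
A lower star marks such static responses. Thus $\mu_*=\bar\Delta+\theta-\im G_*$, and
\begin{equation}
\mu_*'(0)=1-\bar g\,\im\ell-\bar m\,\re\ell .
\end{equation}
On resonance, with $\bar\Delta=\bar m=y=0$, this slope is $1+\bar g/k-\bar g\,\im\beta\ge1-p$. The phase lags of the two cavities add. Off resonance the temperature also changes the pump amplitude, and the term $\bar m\,\re\ell$ can have either sign. For any $y$ with $\re\ell\ne0$, the choice
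\begin{equation}
\label{eq:null}
\bar\Delta=\bar m=\frac{1-\bar g\,\im\ell}{\re\ell}
\end{equation}
gives $\mu_*=O(\theta^2)$.

When $E=1$, the remaining freedom in $y$ removes the quadratic term too. With $\bar\Delta=\bar m$ and $u=\theta/k$, direct substitution gives
\begin{equation}
\mu_*=\frac{[\bar g+\bar my+k(1+y^2)]\,u+(\bar m+2ky)\,u^2+k\,u^3}{1+(y+u)^2}.
\end{equation}
The first two coefficients vanish at
\begin{equation}
\label{eq:cubic}
y=-\sqrt{1+\bar g/k},\qquad \bar\Delta=\bar m=-2ky .
\end{equation}
We call this the cubic point. The negative root is chosen for thermal stability. At this point the gain has the slope $g_*'(0)=(\bar m-\bar gy)/[k(1+y^2)]=-y$.

\subsection{Compensation by Auxiliary Resonances}
Detuning stabilizes $\mu$ but leaves $g$ sensitive to the temperature. To stabilize both, we keep the OPA on resonance and send the pump through $n$ passive stages before it drives $b$. Stage $j$ contains a linear resonance $c_j$ that shares the temperature of the crystal, for example a counter-propagating mode, which is not phase matched to $a$. The field leaving the resonance is combined with part of the incident field $B_{j-1}$:
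\begin{equation}
\label{eq:stage}
\dot c_j=-\gamma_j(1+i\theta/k_j)c_j+\gamma_jB_{j-1},\qquad
B_j=t_j\left[\alpha_jB_{j-1}+(1-\alpha_j)c_j\right].
\end{equation}
Here $c_j$ is normalized to the incident amplitude, $k_j$ is defined as in Eq.~\eqref{eq:theta}, and $F_b\propto B_n$. Beam splitters and fixed phase shifts realize any complex $\alpha_j$ if the overall transmission $t_j$ is small enough.

The static transmission of a stage is $t_j(1+i\alpha_j\theta/k_j)/(1+i\theta/k_j)$. Hence
\begin{equation}
G_*(\theta)=\bar g\,\frac{E(\theta)P(\theta)}{\Pi(\theta)},\qquad
P=\prod_{j=1}^n\Big(1+\frac{i\alpha_j\theta}{k_j}\Big),\qquad
\Pi=\Big(1+\frac{i\theta}{k}\Big)\prod_{j=1}^n\Big(1+\frac{i\theta}{k_j}\Big).
\end{equation}
Every polynomial of degree at most $n$ with constant term 1 can be factored as $P$. We take $P$ to be the Taylor polynomial of degree $n$ of $(1+i\theta/\bar g)\Pi/E$. Then
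\begin{equation}
\label{eq:aux}
G_*(\theta)=\bar g+i\theta+O(\theta^{n+1}),
\end{equation}
so that $\mu_*$ and $g_*-\bar g$ are both $O(\theta^{n+1})$.

For $n=1$ and imaginary $\beta$, no interferometer is needed. The prescription gives the real value $\alpha_1=1+k_1(1/\bar g+1/k-\im\beta)>1$. With $t_1=1/\alpha_1$, the stage is a plain reflection from an undercoupled resonance. If also $E=1$ and $k=\infty$, then $G_*=\bar g+i\theta/(1+i\theta/k_1)$, and
\begin{equation}
\label{eq:reflection}
g_*-\bar g=\frac{k_1\theta^2}{k_1^2+\theta^2},\qquad
\mu_*=\frac{\theta^3}{k_1^2+\theta^2}.
\end{equation}

\subsection{Response to a Time-Dependent Temperature}
Let $\gamma_*$ be the smallest damping rate among the pump resonances. We describe a temperature history by its size and by its change during a pump storage time,
\begin{equation}
\sigma=\sup_t\frac{|\theta(t)|}{\gamma},\qquad
\rho=\sup_t\frac{\gamma_*}{\gamma}\int_0^\infty e^{-\gamma_*\tau/2}\,|\theta(t)-\theta(t-\tau)|\,d\tau .
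\end{equation}
The history need not be differentiable. If $|\dot\theta|\le\sigma\gamma\Omega_\theta$, then $\rho\le4\sigma\Omega_\theta/\gamma_*$. Thus $\rho\ll\sigma$ for audio-band noise and megahertz linewidths.

The pump amplitudes ${\bf b}=(c_1,\dots,c_n,b)$ obey $\dot{\bf b}=-({\bf M}_0+\theta{\bf M}_1){\bf b}+{\bf F}$. The matrix ${\bf M}_1$ is diagonal and imaginary. The matrix ${\bf M}_0$ is triangular, and its diagonal entries have real parts at least $\gamma_*$. Solving for the components in order bounds the propagator over a time $\tau$ by a polynomial times $e^{-\gamma_*\tau}$. It is therefore bounded by a constant times $e^{-\gamma_*\tau/2}$ for every history.

Fix $t$ and put ${\bf e}(t')={\bf b}(t')-{\bf b}_*(\theta(t))$. Then
\begin{equation}
\dot{\bf e}(t')=-[{\bf M}_0+\theta(t'){\bf M}_1]\,{\bf e}(t')-[\theta(t')-\theta(t)]\,{\bf M}_1{\bf b}_*(\theta(t)).
\end{equation}
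Integration from $-\infty$ to $t$ gives, in both schemes,
\begin{equation}
\label{eq:track}
G(t)=G_*(\theta(t))+O(\gamma\rho).
\end{equation}
The implied constants here and in Eq.~\eqref{eq:aux} depend on the design. They are uniform for $\gamma/2\le\bar g\le\gamma$, because $\bar m$, $y$ and the $\alpha_j$ are bounded on that interval.

\section{Quadrature Field Amplitudes with the Compensated Photothermal Noise}
\label{sect:amplitudes}

\subsection{Linearized Fluctuations with a Bright Seed}
\label{sect:linear}
We first treat the detuning scheme in the full linearized model, retaining pump depletion, pump quantum noise and the thermal feedback. We regard the real amplitude $\bar a\ge0$ and $\bar G$ as design parameters. The drives that sustain them follow from the steady state of Eqs.~\eqref{eq:a} and~\eqref{eq:b}. The mean output field is then real, so $Y$ is its phase quadrature. With the Laplace variable $s$,
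\begin{align}
\label{eq:lina}
(s+\gamma+i\bar\Delta)\,\delta a&=\bar G\,\delta a^\dagger+\bar\epsilon^*\bar a\,\delta b+\bar a(\bar G\beta-i)\theta+\sqrt{2\gamma}\,v_a,\\
\label{eq:linb}
[s+\gamma_b(1+iy)]\,\delta b&=-\bar\epsilon\bar a\,\delta a-\Big(\frac{i\gamma_b\bar b}{k}+\tfrac12\bar\epsilon\bar a^2\beta^*\Big)\theta+\sqrt{2\gamma_b}\,v_b .
\end{align}
Define the depletion parameters
\begin{equation}
q=|\bar\epsilon|^2\bar a^2,\qquad Q=\frac{q}{\gamma_b(1+iy)},\qquad \Gamma=\gamma+\re Q .
\end{equation}
Elimination of $\delta b$ at $s=0$ gives
\begin{equation}
\label{eq:dc}
(\gamma+Q+i\bar\Delta)\,\delta a-\bar G\,\delta a^\dagger
=\bar a\left(\bar G\ell-i-\tfrac12Q\beta^*\right)\theta+\sqrt{2\Gamma}\,v' .
\end{equation}
The field $v'$ is a normalized vacuum field, because $v_b$ enters with a coefficient of squared modulus $2\,\re Q$. It contains $v^{out}$ with weight $\sqrt{\eta\gamma/\Gamma}$.

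We now correct Eq.~\eqref{eq:null} for depletion:
\begin{equation}
\label{eq:nullq}
\bar m=\frac{1-\bar g\,\im\ell+\frac12\im(Q\beta^*)}{\re\ell},\qquad
\bar\Delta=\bar m-\im Q .
\end{equation}
The first condition makes the coefficient of $\theta$ in Eq.~\eqref{eq:dc} real. The second removes $\delta X$ from the anti-Hermitian part of that equation, which becomes
\begin{equation}
\label{eq:Ydc}
(\Gamma+\bar g)\,\delta Y=\sqrt{2\Gamma}\,Y_{v'} .
\end{equation}

At general $s$, we solve Eqs.~\eqref{eq:lina} and~\eqref{eq:linb} with $\theta$ as an input and substitute into Eq.~\eqref{eq:heat}. By linearity the result has the form
\begin{equation}
\label{eq:loop}
\delta Y_{out}=\delta Y_{cl}+\Theta(s)\,\theta,\qquad
[s+\Omega_T-L(s)]\,\theta={\cal H}.
\end{equation}
Here $\delta Y_{cl}$ is the output and ${\cal H}$ is the right side of Eq.~\eqref{eq:heat}, both evaluated with the temperature clamped. The functions $\Theta$ and $L$ are proper rational functions, with poles only at those of the clamped optical system. Equation~\eqref{eq:Ydc} shows that $\Theta(0)=0$. If the clamped system is stable, it follows that $|\Theta(i\Omega)|\le\Theta_1|\Omega|$ for a finite constant $\Theta_1$.

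Define
\begin{equation}
\Omega_e=\Omega_T-L(0),\qquad L_1=\sup_{\re s\ge0}\frac{|L(s)-L(0)|}{|s|}.
\end{equation}
If $\Omega_e>0$ and $L_1<1$, then throughout $\re s\ge0$
\begin{equation}
\label{eq:stable}
|s+\Omega_T-L(s)|\ge|s+\Omega_e|-L_1|s|\ge(1-L_1)\,|s+\Omega_e|,
\end{equation}
so the coupled optical and thermal system is stable.

It remains to check that these conditions can be met. After elimination of $\delta b$, the clamped system is Eqs.~\eqref{eq:X} and~\eqref{eq:Y} with $\mu=0$ and $\nu=2\bar m$, plus the feedback term $-\{q/[s+\gamma_b(1+iy)]-i\,\im Q\}\delta a$. The triangular system has gain at most $(\gamma+\bar g+2|\bar m|)/(\gamma^2-\bar g^2)$, and the feedback has gain at most $3q/2\gamma_b$. By the small-gain theorem, the clamped system is stable if
\begin{equation}
3q\,(\gamma+\bar g+2|\bar m|)<2\gamma_b(\gamma^2-\bar g^2).
\end{equation}
For the thermal loop at $\bar a=0$, Eq.~\eqref{eq:linb} gives
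\begin{equation}
L(s)=\frac{K_b\bar P_{abs}}{C_T\gamma_b}\,\frac{2y}{(1+x)^2+y^2},\qquad x=\frac{s}{\gamma_b}.
\end{equation}
For $y<0$ we have $\Omega_e>\Omega_T$, which is the known self-locking effect~\cite{carmon}. Also $|2+x|\le2|(1+x)^2+y^2|$ for $\re x\ge0$, which gives $L_1\le2K_b\bar P_{abs}/C_T\gamma_b^2$. For the crystal of Ref.~\cite{goda} and $\gamma_b\ge10^8\,{\rm s}^{-1}$, this is below 1 up to several watts of absorbed power. The inequalities are strict, so by continuity they persist over a range of seed powers.

\subsection{Temperature Fluctuations to All Orders}
\label{sect:allorders}
For a vacuum seed, $\theta$ enters only through products with field fluctuations, which linearization discards. We therefore return to Eqs.~\eqref{eq:X} and~\eqref{eq:Y} with time-dependent coefficients. The pump is classical and undepleted, and $\theta(t)$ is any classical history independent of the fundamental vacuum fields. We can condition on this history, which includes any self-locking.

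Write $v^{out}=\sqrt\eta\,v_a+\sqrt{1-\eta}\,v_\perp$, where the vacuum field $v_\perp$ does not enter the cavity. Then $A_{out}=\sqrt\eta\,A_0-\sqrt{1-\eta}\,v_\perp$ with $A_0=\sqrt{2\gamma}\,a-v_a$. For a real measurement filter with $\int f^2dt=1$, the variance of $\int fY_{out}\,dt$ is
\begin{equation}
\label{eq:VU}
V=1-\eta+\eta\,U,
\end{equation}
where $U$ is the variance of $\int fY_0\,dt$.

Define
\begin{equation}
d=\inf_t(\gamma-g),\quad g_1=\sup_t|g-\bar g|,\quad \mu_1=\sup_t|\mu|,\quad
J=g_1+\frac{\mu_1}{d}\sup_t|\nu|,
\end{equation}
and suppose that $d>0$ and $J<\gamma+\bar g$. Let ${\sf A}=\partial_t+\gamma-g(t)$ and ${\sf B}=\partial_t+\gamma+\bar g$. Their causal inverses have kernels bounded by $e^{-d\tau}$ and $e^{-(\gamma+\bar g)\tau}$. On both $L^2$ and $L^\infty$, their norms are therefore at most $1/d$ and $1/(\gamma+\bar g)$.

Take $F_a$ real. Solving Eq.~\eqref{eq:X} for $X$ and substituting into Eq.~\eqref{eq:Y} gives
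\begin{equation}
({\sf B}+{\sf J})\,Y=\sqrt{2\gamma}\,Y_v-\mu{\sf A}^{-1}\big(\sqrt{2\gamma}\,X_v+2F_a\big),\qquad
{\sf J}=g-\bar g+\mu{\sf A}^{-1}\nu .
\end{equation}
Since $\|{\sf J}\|\le J$, the Neumann series for ${\sf R}=({\sf B}+{\sf J})^{-1}$ converges, and
\begin{equation}
\|{\sf R}\|\le\frac1{\gamma+\bar g-J},\qquad
\|{\sf R}-{\sf B}^{-1}\|\le\frac{J}{(\gamma+\bar g)(\gamma+\bar g-J)} .
\end{equation}
The exact output quadrature is
\begin{equation}
\label{eq:Y0}
Y_0=(2\gamma{\sf R}-1)Y_v-2\gamma\,{\sf R}\mu{\sf A}^{-1}X_v-2\sqrt{2\gamma}\,{\sf R}\mu{\sf A}^{-1}F_a .
\end{equation}

The inputs $X_v$ and $Y_v$ are unit white noises with no symmetrized cross-correlation. Hence $\sqrt U$ is the norm in $L^2\oplus L^2$ of the pair obtained by applying the transposes of the first two operators in Eq.~\eqref{eq:Y0} to $f$. For a noiseless resonant OPA of gain $\bar g$, the pair is $\big((2\gamma{\sf B}^{-1}-1)^Tf,\,0\big)$, and the variance is
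\begin{equation}
\label{eq:Uid}
U_{id}=\int\frac{d\Omega}{2\pi}\,|\tilde f|^2\,\frac{(\gamma-\bar g)^2+\Omega^2}{(\gamma+\bar g)^2+\Omega^2}
\le\frac{(\gamma-\bar g)^2+\Omega_f^2}{(\gamma+\bar g)^2},\qquad \Omega_f^2=\int\dot f^2dt .
\end{equation}
The triangle inequality now gives
\begin{equation}
\label{eq:master}
\left|\sqrt U-\sqrt{U_{id}}\right|\le\frac{2\gamma}{\gamma+\bar g-J}\left(\frac{J}{\gamma+\bar g}+\frac{\mu_1}{d}\right).
\end{equation}
The factor $1/d$, which is large near threshold, multiplies only the mixing rate. Gain fluctuations are not amplified by it.

With a seed, the nominal mean field is $\bar X=2F_a/(\gamma-\bar g)$. The $L^\infty$ bounds limit its phase excursion to
\begin{equation}
\label{eq:mean}
\frac{|\langle Y\rangle|}{\bar X}\le\frac{\mu_1(\gamma-\bar g)}{d\,(\gamma+\bar g-J)} .
\end{equation}

\subsection{Static Temperature Offsets}
For lower bounds it suffices to take constant $\theta$ and $\Omega_f\to0$. Below threshold, Eq.~\eqref{eq:a} with a vacuum seed gives
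\begin{equation}
\label{eq:static}
A_0=\frac{\Lambda v_a+2\gamma Gv_a^\dagger}{D},\qquad
D=\gamma^2+\Delta_a^2-|G|^2>0,\qquad \Lambda=2\gamma^2-D-2i\gamma\Delta_a .
\end{equation}
This is a pure squeezed state with $\sinh r=2\gamma|G|/D$. Its anti-squeezed axis lies at the angle $\frac12\arg(\Lambda G)$. A quadrature at an angle $\phi$ from the squeezed axis has
\begin{equation}
\label{eq:angle}
U=e^{-2r}\cos^2\phi+e^{2r}\sin^2\phi\ge|\sin2\phi| .
\end{equation}

We need one more inequality, which is sensitive to the gain as well as the angle. Choose the phase of $a$ so that the measured quadrature is $Y$. Let $\zeta=\gamma+i\Delta_a-G=\gamma-g+i\mu$. Equation~\eqref{eq:static} gives
\begin{equation}
UD^2=|\Lambda-2\gamma G^*|^2=(|\zeta|^2-2\Delta_a\mu)^2+(2\gamma\mu)^2\ge\frac{\gamma^2|\zeta|^4}{\gamma^2+\Delta_a^2}.
\end{equation}
The last step is the Cauchy--Schwarz inequality with the vector $(\gamma,\Delta_a)$. Since $|G|<|\gamma+i\Delta_a|$, we also have $D\le2|\zeta|\,|\gamma+i\Delta_a|$. Therefore
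\begin{equation}
\label{eq:W}
U\ge\frac{\gamma^2\,|1-W|^2}{4(\gamma^2+\Delta_a^2)},\qquad W=\frac{G}{\gamma+i\Delta_a}.
\end{equation}

\section{Results}
\label{sect:results}

\subsection{Normalized Quadrature Variance of a Bright Phase Squeezed Beam}
At any stable operating point satisfying Eq.~\eqref{eq:nullq}, Eq.~\eqref{eq:Ydc} and the output relation give the zero-frequency phase variance
\begin{equation}
\label{eq:V0}
V(0)=1-\frac{4\eta\gamma}{\Gamma+\bar g}+\frac{4\eta\gamma\Gamma}{(\Gamma+\bar g)^2}
=1-\frac{4\eta\gamma\bar g}{(\Gamma+\bar g)^2}<1 .
\end{equation}
There is no photothermal term. The seed power enters only through the additional damping $\re Q$, which is loss by up-conversion.

Let $V_{cl}$ and $S_{\cal H}$ be the spectra of $\delta Y_{cl}$ and ${\cal H}$. Under the stability conditions of Section~\ref{sect:linear}, Eqs.~\eqref{eq:loop} and~\eqref{eq:stable} and the triangle inequality give, at every frequency,
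\begin{equation}
\label{eq:Vall}
\left|\sqrt{V(\Omega)}-\sqrt{V_{cl}(\Omega)}\right|^2\le
\frac{\Theta_1^2\,S_{\cal H}(\Omega)}{(1-L_1)^2}\;\frac{\Omega^2}{\Omega^2+\Omega_e^2}.
\end{equation}
This includes the correlations between the heating and the optical noise. The spectrum $S_{\cal H}$ is bounded, so the low-frequency rise found in Ref.~\cite{goda} is absent.

The size of the residual is explicit for $E=1$ and negligible depletion. Equations~\eqref{eq:Y} and~\eqref{eq:linb} then give, for $\bar\Delta=\bar m$,
\begin{equation}
\Theta(s)=-\frac{2\bar a\sqrt{2\eta\gamma}}{s+\gamma+\bar g}\,M,\qquad
M=1+\frac{\bar g(1+x)+\bar my}{k\,[(1+x)^2+y^2]} .
\end{equation}
On resonance $M\to1+\bar g/k$ at low frequencies. At the cubic point,
\begin{equation}
M=\frac{x\,(1+y^2+x)}{(1+x)^2+y^2}=\frac{s}{\gamma_b}+O(x^2).
\end{equation}
For the same output power, gain and temperature spectrum, the photothermal variance is thus multiplied by $(\Omega/\gamma_b)^2/(1+\bar g/k)^2$ to leading order. At 1~kHz with $\gamma_b=2\pi\times10$~MHz, the reduction in this model exceeds 80~dB, apart from any benefit of self-locking.

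Beyond the linear approximation, Eq.~\eqref{eq:mean} bounds the phase excursion at fixed gain by $O(\sigma^3+\rho)$ at the cubic point. With $n$ auxiliary resonances the bound is $O(\sigma^{n+1}+\rho)$. In that scheme the first-order static drive $\bar a\,[G_*'(0)-i]\,\theta$ vanishes altogether, so the anti-squeezed quadrature is protected too.

\subsection{The Noise Floor of Squeezed Vacuum}
Suppose that a design gives $g_*-\bar g=O(\theta^{n_g})$ and $\mu_*=O(\theta^{n_\mu})$. Set
\begin{equation}
N=\min(2n_g,n_\mu),\qquad h=\sigma^{N/2}+\sqrt\rho .
\end{equation}
By Eq.~\eqref{eq:track}, there is a constant $C$ such that $g_1\le C\gamma h$ and $\mu_1\le C\gamma h^2$ for small $\sigma$ and $\rho$. Choose $\gamma-\bar g=(C+1)\gamma h$. Then $d\ge\gamma h$, $\mu_1/d\le Ch$ and $J=O(\gamma h)$. Equations~\eqref{eq:Uid} and~\eqref{eq:master} give $\sqrt U=O(h+\Omega_f/\gamma)$, that is,
\begin{equation}
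\label{eq:floor}
V\le1-\eta+O\!\left(\sigma^N+\rho+\Omega_f^2/\gamma^2\right).
\end{equation}
One setting of the OPA achieves this for every history within the given $\sigma$ and $\rho$. The conditional mean is zero for a vacuum seed, so the bound also holds after averaging over any distribution of such histories.

The resonant OPA has $N=1$. The detunings of Eq.~\eqref{eq:null} give $N=2$. The single reflection of Eq.~\eqref{eq:reflection} gives $N=3$, and $n$ auxiliary resonances give $N=n+1$ for any $E$ and $k$. The term $\rho$ is linear in $\sigma$, but it carries the small factor $\Omega_\theta/\gamma_*$.

At the cubic point the leading coefficient can be bounded explicitly. Put $y_0=\sqrt{1+\gamma/k}\ge|y|$ and $h'=\sigma^{3/2}+\sqrt\rho$. Then $g_1\le\gamma(y_0\sigma+Ch')$ and $\mu_1\le C\gamma h'^2$. With $\gamma-\bar g=\gamma[y_0\sigma+(C+1)h']$, Eqs.~\eqref{eq:Uid} and~\eqref{eq:master} each contribute $y_0\sigma/2$ to $\sqrt U$, with an error $O(h'+\Omega_f/\gamma)$. If $\rho$ and $\Omega_f^2/\gamma^2$ are $o(\sigma^2)$, we obtain
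\begin{equation}
\label{eq:constant}
U\le\left[1+\gamma/k+o(1)\right]\sigma^2 .
\end{equation}

We now show that the first two exponents cannot be improved. Consider the OPA without auxiliary resonances, and the two static offsets $\theta=\pm\sigma\gamma$, both below threshold. The drive and the measured quadrature are arbitrary, but are the same for both offsets. Subscripts $\pm$ denote the two cases.

First let the fundamental mode be resonant, $\bar\Delta=0$, with any $y$ and fixed $k\in(0,\infty]$. Let $\Phi=\arg(\Lambda G)_--\arg(\Lambda G)_+$, which is twice the angle between the two ellipses. Since $0<D\le\gamma^2(1+\sigma^2)$, the factor $\Lambda$ contributes between $2\arctan\sigma$ and $4\arctan\sigma$ to $\Phi$. The pump resonance contributes between $0$ and $2\sigma\gamma/k$. The factor $E$ contributes at most $2p\sigma+O(\sigma^2)$ in magnitude. By Eq.~\eqref{eq:angle}, $U_++U_-\ge|\sin2\phi_+|+|\sin2\phi_-|\ge|\sin\Phi|$. Hence, at every pump power,
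\begin{equation}
\label{eq:lower1}
\tfrac12(U_++U_-)\ge(1-p)\,\sigma-O(\sigma^2).
\end{equation}
This is the familiar phase noise floor~\cite{dwyer,dean}, expressed in our variables for comparison.

Next allow any detunings and any pump linewidth, which may depend on $\sigma$. Require only that the circulating pump power be bounded, $|G_\pm|^2\le R\gamma^2$, with $Rp<1$. We may assume that $U_\pm\to0$ as $\sigma\to0$, since otherwise the bound below is immediate. Then $U\ge e^{-2r}$ forces $D_\pm\to0$, and so $\gamma^2+\Delta_{a\pm}^2\le[R+o(1)]\gamma^2$.

Consider $\arg W_--\arg W_+$. The fundamental resonance contributes between $2\sigma/[R+o(1)]$ and $2\sigma$. The pump resonance contributes an angle in $[0,\pi)$, and $E$ contributes as before. The difference therefore lies at a distance of at least $2[1/R-p-o(1)]\sigma$ from every multiple of $2\pi$. One of $W_\pm$ must make at least half this angle with the positive real axis, and for it $|1-W|\ge[1/R-p-o(1)]\sigma$. Equation~\eqref{eq:W} gives
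\begin{equation}
\label{eq:lower2}
\max(U_+,U_-)\ge\left[\frac{(1/R-p)^2}{4R}-o(1)\right]\sigma^2 .
\end{equation}
The detuning scheme belongs to this class. For example, with imaginary $\beta$, $p\le0.05$, $k=\gamma/4$ and $y^2=5$, Eq.~\eqref{eq:null} needs $R<2.4$. The exponent 2 is thus optimal for the two-mode OPA, and the auxiliary resonances go beyond what its detunings can achieve.

As an illustration, take $E=1$, $k=\gamma/4$ and $\sigma=10^{-2}$. The leading terms of Eqs.~\eqref{eq:lower1} and~\eqref{eq:constant} limit the lossless resonant OPA to 20~dB of squeezing and allow 33~dB at the cubic point.

\subsection{The Effect of Heat Diffusion}
\label{sect:diffusion}
The exact cancellations require the modes to sense the same disturbance. This holds for length noise, for temperature changes that are uniform across the beams, and for modes with equal intensity profiles. In a bulk OPA, however, the waists usually satisfy $w_a^2=2w_b^2$, and the pump heats the two mode volumes differently. We now determine how much cancellation survives.

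Take collimated Gaussian beams with $w_a>w_b$ in a wide crystal of conductivity $\kappa$ and heat capacity $c_v$ per unit volume. Let the pump be absorbed uniformly along the length $z$, and set $E=1$. Each mode senses the temperature weighted by its profile $I_j=(2/\pi w_j^2)\exp(-2r_\perp^2/w_j^2)$, which defines two variables $\theta_a$ and $\theta_b$. To first order, and for $\Omega\ll\gamma_b$,
\begin{equation}
\mu=\theta_a-\chi\theta_b,\qquad \chi=-\frac{\bar g+\bar my}{k(1+y^2)} .
\end{equation}
A resonant OPA has $\chi\le0$. Detuning, with $\bar\Delta=\bar m$, gives any real $\chi$.

A transverse Fourier transform of the heat equation $c_v\partial_t\delta T=\kappa\nabla^2\delta T+I_b\,\delta P_{abs}/z$ gives $\theta_j=-K_aZ_j\,\delta P_{abs}/4\pi\kappa z$, where
\begin{equation}
Z_b=\int_0^\infty\frac{e^{-u}\,du}{u+v},\quad
Z_a=\int_0^\infty\frac{e^{-cu}\,du}{u+v},\quad
c=\frac{w_a^2+w_b^2}{2w_b^2},\quad
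v=i\omega=\frac{i\Omega c_vw_b^2}{4\kappa}.
\end{equation}
We claim that $Z_b/Z_a$ lies, at every frequency, in the disc whose diameter is the interval $[1,c]$.

To prove this, put $\psi(u)=e^{-u}-e^{-cu}>0$ and $H(v)=Z_b-Z_a=\int_0^\infty\psi\,du/(u+v)$. Integration by parts gives $-H'(v)=cZ_a-Z_b$. For $\omega>0$, the substitution $u=\omega t$ gives
\begin{equation}
H(i\omega)=\int_0^\infty\frac{\psi(\omega t)\,(t-i)}{1+t^2}\,dt,\qquad
\arg H=-\mathrm{arccot}\,\langle t\rangle,
\end{equation}
where the average uses the normalized weight $\psi(\omega t)/(1+t^2)$. The derivative $d\langle t\rangle/d\ln\omega$ is the covariance of $t$ with the function
\begin{equation}
\frac{u\psi'(u)}{\psi(u)}=-u+\frac{(c-1)u}{e^{(c-1)u}-1}
\end{equation}
evaluated at $u=\omega t$. This function is decreasing, so the covariance is not positive. Hence $\re(H'/H)=d\arg H/d\omega\le0$, or
\begin{equation}
\re\frac{c-Z_b/Z_a}{Z_b/Z_a-1}\ge0,
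\end{equation}
which is the claim.

The disc has center $(c+1)/2$ and radius $(c-1)/2$. The choice $\chi=2/(c+1)$ therefore gives
\begin{equation}
\label{eq:diffusion}
\left|\frac{\theta_a-\chi\theta_b}{\theta_a}\right|\le\frac{c-1}{c+1}=\frac{w_a^2-w_b^2}{w_a^2+3w_b^2}\qquad\text{for all }\omega .
\end{equation}
No constant $\chi$ gives a smaller uniform bound. Indeed, $Z_b/Z_a$ tends to 1 as $\omega\to0$ and to $c$ as $\omega\to\infty$, and $\max(|1-\chi|,|1-c\chi|)\ge(c-1)/(c+1)$. For a resonant OPA the left side of Eq.~\eqref{eq:diffusion} is at least 1, because $\re(Z_b/Z_a)\ge1$.

For $w_a^2=2w_b^2$, the setting $\chi=4/5$ thus lowers the photothermal noise power by at least a factor of 25 (14~dB) at equal absorbed power fluctuations. The factor grows without limit as the waists are matched.

The same setting reduces the effect of equilibrium temperature fluctuations. These are spatially white at equal times, so their contribution to the variance of $\mu$ is proportional to $\int(I_a-\chi I_b)^2d^2r_\perp$. Relative to $\chi=0$, this integral equals $1-8\chi/3+2\chi^2=11/75$, a reduction of 8.3~dB.

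\subsection{Costs and the Application to Gravitational Wave Interferometers}
Table~\ref{tab:cost} lists the pump requirements. At equal gain $\bar g$, detuning raises the circulating pump power by the factor $1+\bar m^2/\bar g^2$, and the incident power by a further factor $1+y^2$. At the cubic point the incident power is least for $k=\bar g/4$, where it is $27/2$ times the resonant value. The single reflection is cheaper, with a factor of $25/16$ for $k_1=\bar g/4$.

\begin{table}[t]
\caption{\label{tab:cost} Exponent of the noise floor, and pump powers relative to the same cavity on resonance at the same gain ($E=1$).}
\begin{tabular}{|c|c|c|c|}
\hline
Design & Exponent $N$ & Circulating Power in $b$ & Incident Power\\
\hline
Resonant & 1 & 1 & 1\\
Cubic Point, Eq.~\eqref{eq:cubic} & 2 & $(1+2k/\bar g)^2$ & $(1+2k/\bar g)^3\,\bar g/k$\\
Single Reflection, Eq.~\eqref{eq:reflection} & 3 & 1 & $(1+k_1/\bar g)^2$\\
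$n$ Auxiliary Resonances, Eq.~\eqref{eq:aux} & $n+1$ & 1 & $\prod_j|t_j|^{-2}$\\
\hline
\end{tabular}
\end{table}

Detuning has two further costs. By Eq.~\eqref{eq:X}, the lossless zero-frequency variance of $X$ grows by the factor $1+16\gamma^2\bar m^2/(\gamma+\bar g)^4\le1+\bar m^2/\bar g^2$. In addition, a slow fractional change $\delta P/P$ in the incident pump power produces the mixing $\mu=-\bar m\,\delta P/2P$. The auxiliary resonances incur neither cost, because they leave $\bar m=0$. In both schemes, a residual slope $\mu_*'(0)$ due to imperfect tuning enters $\mu_1$ as $\rho$ does, and adds $O(|\mu_*'(0)|\,\sigma)$ to Eq.~\eqref{eq:floor}.

In a lossless GW interferometer with ideal filter cavities, the quantum noise spectral density is proportional to the injected squeezed variance~\cite{kimble}. The bounds above then carry over directly, and a bright phase squeezed source no longer has the photothermal cutoff of Ref.~\cite{goda} within that model. The schemes do not reduce optical loss, which remains as $1-\eta$ in Eq.~\eqref{eq:VU}, or phase noise acquired outside the OPA. They help where the motion of the OPA resonances is a significant part of the noise budget.

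\section{Conclusions}
\label{sect:conclusions}
The photothermal cutoff of phase squeezing depends on the operating point of the OPA. In the model in which it was found, the detunings of Eq.~\eqref{eq:nullq} cancel the noise exactly at zero frequency without any reduction of the seed power or the absorption. For squeezed vacuum and slow fluctuations, detuning lowers the floor from order $\sigma$ to the optimal two-mode order $\sigma^2$, and passive auxiliary resonances lower it to any prescribed order. These vacuum results assume bounded temperature excursions and a classical, undepleted pump. When heat diffusion makes the two modes sense different temperatures, the best broadband cancellation is set by the mismatch of their waists, through Eq.~\eqref{eq:diffusion}. All of the results are analytic, and the schemes remain to be tested experimentally.

\end{document}
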